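# Sharp and large-data forms of the quadratic interaction estimate for conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic interaction estimate bounds the total change of wave speeds in an approximate solution by the square of the total variation. We replace this square by oscillation × total variation plus the transversal Glimm potential, with the optimal constant 3/4. For the triangular system of Bianchini and Modena we also find the optimal growth of the bound with the third derivative of the flux, and we allow fluxes with Dini-continuous derivatives. For every strictly hyperbolic 2×2 system we prove the estimate, and global existence, for data of arbitrarily large total variation and correspondingly small amplitude. Genuine nonlinearity is never assumed.

## 1. Known and new results

### 1.1. Known results

Bianchini and Modena [2] studied wavefront solutions of
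$$w_t+f_w(w,v)\,w_x=0,\qquad v_t-v_x=0,\qquad f_w>-1. \tag{1}$$
The data are piecewise constant and compactly supported, with values in $\varepsilon\mathbb Z$. The $v$-fronts have speed $-1$. A jump of $w$ is resolved by the scalar Riemann solver for the piecewise affine interpolant of $f(\cdot,v^+)$ on $\varepsilon\mathbb Z$, where $v^+$ is the right state. As in [2], collisions are taken to be binary.

Each $w$-front consists of waves of size $\varepsilon$. Let $\mathcal A$ be the sum of $\varepsilon\,|\text{change of speed}|$ over all collisions and all waves that survive them. With $W=\mathrm{TV}(w(0))$, the main theorem of [2] is
$$\mathcal A\le\big[3\|f_{ww}\|+12\log2\,\|f_{wwv}\|\,\mathrm{TV}(v(0))\big]W^2+\|f_{wv}\|\,W\,\mathrm{TV}(v(0)). \tag{2}$$

For the Glimm scheme for general strictly hyperbolic systems with small total variation, the bound $C\,\mathrm{TV}^2$ was proved in [3], and again in [4].

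Recently Baitenov and Modena [5, 6] introduced the *cost* of a wave and used it to build an interaction functional that is local in time. For scalar laws it gives the bound $\frac12\|f''\|\mathrm{TV}^2$, improving the constant of [1]. For systems it gives $C\,\mathrm{TV}^2$ for small total variation.

### 1.2. The triangular system

Norms of $f$ are sup norms on a rectangle containing the range of the data. Put $\omega=\operatorname{osc}w(0)$. Let $Q$ be the sum of the products of strengths over all initial pairs in which a $w$-front lies to the left of a $v$-front. Then
$$\omega\le W/2,\qquad Q\le W\,\mathrm{TV}(v(0)).$$
For a concave modulus of continuity $\mu$, put
$$N_\mu(\ell)=\int_0^{\ell/2}\frac{\mu(r)}r\,dr .$$

**Theorem A.** *Every wavefront solution of (1) satisfies*
$$\mathcal A\le\tfrac34\|f_{ww}\|\,\omega W+(\|f_{wv}\|+\Gamma)\,Q, \tag{3}$$
*where $\Gamma=0$ if $f_{wv}\equiv0$, and otherwise*
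$$\Gamma=\min\Big\{\tfrac12\omega\|f_{wwv}\|,\ \ 2\|f_{wv}\|\sqrt{1+\log^+\!\big(\omega\|f_{wwv}\|/\|f_{wv}\|\big)}\Big\}.$$
*Suppose only that $f_w$ and $f_{wv}$ are continuous, with concave moduli $\mu$ and $\mu_1$ in $w$, uniformly in $v$. Then*
$$\mathcal A\le\tfrac32N_\mu(\omega)\,W+\big(\|f_{wv}\|+N_{\mu_1}(\omega)\big)Q. \tag{4}$$

Estimate (3) implies (2). For bounded data it is linear in $W$, whereas the earlier bounds are quadratic.

**Theorem B (optimality).** *There are absolute constants $c_0,C>0$ such that the following hold.*

1. *In (3), neither the constant $3/4$ nor the coefficient $1$ of $\|f_{wv}\|Q$ can be lowered.*
2. *For arbitrarily large $B$ there is a smooth flux with $\|f_{ww}\|,\|f_{wv}\|\le C$ and $\|f_{wwv}\|\le B$, and a wavefront solution with $W=2$, $\mathrm{TV}(v(0))=1$ and $\mathcal A\ge c_0\sqrt{\log B}$.*
3. *For every concave modulus $\mu\not\equiv0$ and every small $\varepsilon$ with $1/\varepsilon\in\mathbb N$, there is a flux $f(w)$ whose derivative has modulus $\mu$, and a wavefront solution with $\omega=1$, $W\le4$ and $\mathcal A\ge c_0\,\mu(\varepsilon)\log(1/\varepsilon)$.*

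So the third derivative cannot be removed from (2), and $\sqrt{\log}$ is the exact order of its effect. For $\mu(r)=(\log\frac1r)^{-\alpha}$ near $0$, a uniform bound holds if $\alpha>1$ and fails if $\alpha<1$. We do not settle the case $\alpha=1$.

### 1.3. General systems

Let $u_t+F(u)_x=0$ be a smooth strictly hyperbolic $n\times n$ system near a state $u_*$. Normalize the eigenvalues so that $0<\lambda_1<\dots<\lambda_n<1$. Choose coordinates $w=(w_1,\dots,w_n)$ centered at $u_*$ in which the eigenvectors satisfy $r_k(0)=e_k$, and put
$$a_{kj}=\frac{\partial\lambda_k}{\partial w_j}(0).$$

Consider a Glimm approximation with any mesh size and any sampling sequence. Let $s^m_k$ be the signed strength of the $k$-wave in the $m$-th initial Riemann problem. In terms of the discretized initial datum, set
$$\omega=\max_k\sup|w_k|,\qquad \omega_k=\operatorname{osc}w_k,\qquad V_k=\sum_m|s_k^m|,\qquad V=\sum_kV_k,$$
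$$Q_{kj}=Q_{jk}=\sum_{m<m'}|s_j^m||s_k^{m'}|\quad(j>k),\qquad Q=\sum_{j>k}Q_{kj}\le V^2 .$$
Let $\mathcal A_k$ be the total change of speed of the $k$-waves, defined as in [3] and recalled in §5.2. We treat two cases.

- **(I)** The system is arbitrary, and $\eta:=\omega+V$.
- **(II)** The coordinates are Riemann invariants, that is $r_k\equiv e_k$, and $\eta:=\omega(1+V)$. Every $2\times2$ system has such coordinates.

**Theorem C.** *There are $\eta_0,C>0$, depending only on the system and the coordinates, such that the following holds if $\eta\le\eta_0$. The Glimm approximation is defined for all times, its total wave strength is at most $(1+C\eta)V$, and*
$$\mathcal A_k\le\tfrac34|a_{kk}|\,\omega_kV_k+\sum_{j\ne k}|a_{kj}|\,Q_{kj}+C\eta\,(\omega V+Q). \tag{5}$$
*In case (II), the grid states also satisfy $\max_k|w_k|\le(1+C\eta)\omega$. The constant $3/4$ cannot be lowered.*

In case (I), taking $u_*=u(0,-\infty)$ recovers the bound $C\,\mathrm{TV}^2$ of [3, 4, 6]. Estimate (5) can be smaller by an arbitrarily large factor. For example, data lying on one integral curve of an eigenvector have $Q=O(\omega V^2)$, so that $\mathcal A_k=O(\omega V)$. In case (II), $V$ may be arbitrarily large.

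**Corollary D.** *Every smooth strictly hyperbolic $2\times2$ system has a global weak solution, with uniformly bounded variation, whenever $\|\bar u-u_*\|_\infty(1+\mathrm{TV}(\bar u))$ is small enough. This solution satisfies all convex entropy inequalities.*

Glimm [8] proved existence under this smallness condition for genuinely nonlinear systems. The later results for general $2\times2$ systems with large or infinite variation that we know of [9–12] all assume that $\nabla\lambda_k\cdot r_k$ does not change sign.

**Credit for the method.** Our main tool is the cost function of [5]. Lemma 1, and the $C^{1,1}$ cases of Lemma 2(ii) and (iii), are essentially due to Baitenov and Modena [5, 6]. We include proofs because we need rough and discretized fluxes. The comparison of elementary curves in §5 follows [3], with sharper error terms. The sup-norm argument in case (II) adapts Glimm's [8]. Large data become accessible because the cost lets us dispense with the cubic Bianchini–Bressan potential used in [3, 6].

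## 2. Estimates for the cost

Let $g$ be Lipschitz on $J=[a,b]$, and let $g[x,y]$ denote its difference quotient. Put
$$\sigma_J=(\operatorname{conv}_Jg)',\qquad h(J,m)=g(m)-\operatorname{conv}_Jg(m).$$
We use three standard facts. Here $a<m<b$, $L=[a,m]$ and $R=[m,b]$.

**(E1)** $h(J,m)$ is the supremum, over $a\le x<m<y\le b$, of the positive part of
$$t(x,m,y):=(m-x)\big(g[x,m]-g[x,y]\big)=\frac{(m-x)(y-m)}{y-x}\big(g[x,m]-g[m,y]\big).$$

**(E2)** $\sigma_L\ge\sigma_J$ on $L$, and $\sigma_R\le\sigma_J$ on $R$ [2, §2]. Consequently
$$\|\sigma_L-\sigma_J\|_{L^1(L)}=\|\sigma_R-\sigma_J\|_{L^1(R)}=h(J,m).$$

**(E3)** The map $g'\mapsto\sigma_J$ is an $L^1$ contraction. Indeed, it preserves integrals. It preserves order because $\sigma_J(z)=\sup_{x<z}\inf_{y>z}g[x,y]$ a.e. So the Crandall–Tartar lemma [13] applies.

A *tree* on $J$ is a finite sequence of distinct interior points at which $J$ is cut successively. Each cut is a *node* $(I,m)$, where $I$ is the piece that is cut at $m$. We write $l,r$ for the lengths of the left and right parts of $I$. The *cost* [5] is
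$$P(g;J)=\sup_{\text{trees}}\ \sum_{\text{nodes}}h(I,m)\ \ge0 .$$

Let $\nu\ge0$ be nonincreasing, and let $z\in J$ not be a cut point. The nodes containing $z$ are nested. If $I_z$ denotes the part of $I$ containing $z$, it follows that
$$\sum_{I\ni z}(|I|-|I_z|)\,\nu(|I|)\le\int_0^{|J|}\nu. \tag{6}$$
Integrating over $z\in J$ gives
$$\sum_{\text{nodes}}2lr\,\nu(|I|)\le|J|\int_0^{|J|}\nu. \tag{7}$$

**Lemma 1.**

- (a) $P(g;J)-P(\bar g;J)\le P(g-\bar g;J)$.
- (b) $P(g;J)\ge P(g;L)+P(g;R)+h(J,m)$, *with equality if* $h(J,m)=0$.
- (c) *If* $g\in C^{1,1}$, *then* $P(g;J)\le|J|\,\|g''\|_{L^1(J)}$.

*Proof.* (a) By (E1), $h$ is subadditive in $g$.

(b) For the inequality, make the first cut at $m$. Conversely, a tree on $J$ induces trees on $L$ and $R$: keep the cuts interior to each, and intersect the node intervals with $L$ or $R$. If $h(J,m)=0$, then $g$ touches its envelope at $m$ on every subinterval containing $m$. So the induced trees have the same heights as the original one, and a cut at $m$ has height zero.

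(c) By (E1), $h(I,m)\le\min(l,r)\int_I|g''|$. Apply (6) with $\nu=1$. ∎

**Lemma 2.** *Let $g'$ have concave modulus $\mu$. Put $\nu(r)=\mu(r/2)/r$ and $N=N_\mu$, so that $\nu$ is nonincreasing and $N(\ell)=\int_0^\ell\nu$. Then:*

- (i) $h(I,m)\le lr\,\nu(|I|)$.
- (ii) $2P(g;J)\le|J|\,N(|J|)$.
- (iii) *If $J'\subset J$ shares an endpoint with $J$, then* $P(g;J)-P(g;J')\le|J\setminus J'|\,N(|J|)$.
- (iv) *If $|g'|\le A$ and $|g''|\le B$, with $A,B>0$, then* $2P(g;J)\le2A|J|\sqrt{1+\log^+(B|J|/A)}$.

If $|g''|\le K$, we may take $\nu=K/2$ and $N(\ell)=K\ell/2$.

*Proof.* Jensen's inequality gives
$$|g[x,m]-g[m,y]|\le\mu\big((y-x)/2\big).$$
Inserting this in (E1) gives a bound that increases as $[x,y]$ grows. This proves (i), and (ii) follows from (7).

(iii) By symmetry, take $J'=[a,e]$. For a node $(I,m)$, let $q$ be the length of the intersection of its right part with $[e,b]$. We claim that
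$$h(I,m)\le h(I\cap J',m)+lq\,\nu(|I|),$$
where the first term on the right is read as $0$ if $m\ge e$. For $m\ge e$ this is (i). For $m<e$, only chords with $y>e$ need attention. For these,
$$t(x,m,y)-t(x,m,e)=\frac{(m-x)(y-e)}{y-x}\big(g[x,e]-g[e,y]\big)\le\frac{(m-x)(y-e)}{y-x}\,\mu\Big(\frac{y-x}2\Big).$$
The right side increases as $[x,y]$ grows, which proves the claim. Integrating (6) over $z\in[e,b]$ gives $\sum lq\,\nu(|I|)\le(b-e)N(|J|)$. This proves (iii).

(iv) At a node, let $G$ be obtained by joining the convex envelopes of $g$ on the two parts of $I$. The function $G-\operatorname{conv}_Ig$ vanishes wherever $g=\operatorname{conv}_Ig$. That set contains the endpoints of $I$ and supports $d\sigma_I$. Integration by parts therefore gives $\int_I(G'-\sigma_I)\sigma_I=0$. By (E2) and the Cauchy–Schwarz inequality,
$$\|G'\|_2^2-\|\sigma_I\|_2^2=\|G'-\sigma_I\|_2^2\ge h(I,m)^2\Big(\frac1l+\frac1r\Big).$$
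The left side telescopes over the tree, so
$$\sum h^2\,\frac{|I|}{lr}\le A^2|J|.$$

Put $r_0=A/B$. By (i), and by (7) with $\nu=\frac B2\mathbf 1_{(0,r_0]}$, the nodes with $|I|\le r_0$ satisfy $2\sum h\le A|J|/2$. By (7) with $\nu(r)=1/\max(r,r_0)$, the other nodes satisfy
$$2\sum \frac{lr}{|I|}\le|J|\big(1+\log^+(|J|/r_0)\big).$$
For these nodes Cauchy–Schwarz gives $2\sum h\le\sqrt2\,A|J|\sqrt{1+\log^+(|J|/r_0)}$. Since $\frac12+\sqrt2<2$, (iv) follows. ∎

A *scalar wave* from $a$ to $b>a$ has speed function $\sigma_{[a,b]}$ and cost $P(g;[a,b])$. If $b<a$, its speed is the derivative of the concave envelope and its cost is $P(-g;[b,a])$.

Let the waves from $a$ to $m$ and from $m$ to $b$ merge into the wave from $a$ to $b$. We use the following notation.

- $\Delta\sigma$ is the $L^1$ distance between the outgoing and incoming speeds on the interval between $a$ and $b$. For opposite signs, the incoming speed is that of the longer wave.
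- $\Delta P$ is the outgoing cost minus the two incoming costs.
- $\ell$ is the larger incoming length.
- $c$ is the smaller incoming length if the signs are opposite, and $c=0$ otherwise.

**Lemma 3.** *We have $\Delta\sigma\le2\Delta P+3cN(\ell)$. For opposite signs, this remains true if the shorter wave has a different flux with the same modulus.*

*Proof.* For equal signs, $\Delta\sigma=2h\le2\Delta P$ by (E2) and Lemma 1(b).

For opposite signs, (E2) and Lemma 2(i) give
$$\Delta\sigma\le c(\ell-c)\nu(\ell)\le c\big(N(\ell)-N(c)\big).$$
Lemma 2(ii) and (iii) give $-2\Delta P\le cN(c)+2cN(\ell)$. Add the two inequalities. ∎

**Grid version.** Suppose all endpoints and cuts are restricted to $\varepsilon\mathbb Z$, and $g$ is replaced by its piecewise affine interpolant. In (E1) it then suffices to take $x,y\in\varepsilon\mathbb Z$, where the interpolant equals $g$. So Lemmas 1(a), 1(b), 2 and 3 hold with the same proofs, with $\mu,A,B$ still referring to $g$.

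## 3. Proof of Theorem A

Let $\mathcal P(t)$ be the sum of the grid costs of the $w$-fronts, each computed with its current flux $f(\cdot,v)$. By Lemma 1(b), the cost of a Riemann problem equals the total cost of the fronts that solve it. The range of $w$ does not grow, so every front has length at most $\omega$.

At a collision of two $w$-fronts, $\mathrm{TV}(w)$ drops by $2c$. Lemma 3 gives
$$\Delta\sigma\le2\Delta\mathcal P+3cN_\mu(\omega).$$

Now let a $w$-front with interval of values $J$ cross a $v$-front of strength $\delta=|v^+-v^-|$. Put $g=f(\cdot,v^-)-f(\cdot,v^+)$. By (E3) and Lemma 1(a),
$$\Delta\sigma\le\|f_{wv}\|\,\delta|J|,\qquad-2\Delta\mathcal P\le2P(\pm g;J)\le\Gamma'\delta|J|.$$
By Lemma 2(ii), we may take $\Gamma'=N_{\mu_1}(\omega)$. In the smooth case, Lemma 2(ii) and (iv) allow $\Gamma'=\Gamma$.

Each wave crosses only $v$-fronts that were initially on its right, and crosses each at most once. So the products $\delta|J|$ sum to at most $Q$.

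Sum up to any time $t$, and put $W_t=\mathrm{TV}(w(t))$. We have $\mathcal P(0)\ge0$, and Lemma 2(ii) gives $2\mathcal P(t)\le N_\mu(\omega)W_t$. The change of speed up to time $t$ is therefore at most
$$\tfrac12N_\mu(\omega)\,(3W-W_t)+(\|f_{wv}\|+\Gamma')\,Q.$$
This proves (4). Taking $\mu(r)=\|f_{ww}\|r$ proves (3). ∎

*Remark.* The proof did not use compact support. In general $W_t\ge W_*:=|w(0,+\infty)-w(0,-\infty)|$ and $\omega\le(W+W_*)/2$. For scalar laws we obtain
$$\mathcal A\le\tfrac14\|f''\|\,\omega\,(3W-W_*)\le\|f''\|\big(\tfrac12W^2-\tfrac18(W-W_*)^2\big).$$
This improves on $\frac12\|f''\|W^2$ for all non-monotone data.

## 4. Proof of Theorem B

**Part 1.** Take $f=w^2/2$, $v=0$ and $1/\varepsilon\in\mathbb N$. From left to right, let $w(0)$ jump from $0$ to $1$, make $R$ dips of depth $\varepsilon$, and jump from $1$ to $0$.

The small jumps all travel with speed $1-\varepsilon/2$ and reach the shock one at a time. Each dip causes a cancellation with $\Delta\sigma=\frac12\varepsilon(1-\varepsilon)$, followed by a merger with $\Delta\sigma=\varepsilon(1-\varepsilon)$. Hence
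$$\frac{\mathcal A}{\omega W}\ge\frac{\frac32\varepsilon(1-\varepsilon)R}{2+2R\varepsilon}.$$
The right side tends to $3/4$ as $R\to\infty$ and then $\varepsilon\to0$.

For $f=vw$ with $|v|<1$, the $w$-fronts never meet one another, and $\mathcal A=Q$.

**Part 2.** The idea is to make a fan collapse in dyadic order, reopen it, and repeat.

*The speeds.* Fix a large integer $p$, and put $m=2p^2$ and $\varepsilon=2^{-m}$. Define a dyadic martingale $X_0=0,X_1,\dots,X_m$ on $[0,1]$ as follows. On each dyadic interval of generation $j-1$, put $X_j=X_{j-1}+d$ on the left half and $X_j=X_{j-1}-d$ on the right half. Here $d=1/(2p)$ until the martingale first reaches $\pm1$, and $d=1/m$ afterwards.

Then $|X_j|\le2$. By Kolmogorov's inequality, the values $\pm1$ are reached on a set of measure at most $m/(4p^2)=1/2$. Therefore
$$\sum_{j=1}^m\|X_j-X_{j-1}\|_{L^1}\ge p/2. \tag{8}$$

*The flux.* Say that a grid point has *level* $j$ if it is the midpoint of a dyadic interval of generation $j-1$. Put $\Lambda=100m$. Let $Y:[0,1]\to[0,1]$ be the step function that starts at $0$ and jumps up by $\Lambda^{-j}$ at each point of level $j$, for $1\le j\le m$.

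Choose smooth functions $g_0,g_1$ whose mean slopes on the grid cells are $Y$ and $X_m$ respectively, with $|g_i'|\le C$ and $|g_i''|\le C/\varepsilon$. For instance, let $g_i'$ be a multiple of a fixed rescaled bump on each cell. On $[0,1]\times[0,\varepsilon]$ set
$$f(w,v)=(\varepsilon-v)\,g_0(w)+v\,g_1(w).$$
Then $|f_w|<1$, $\|f_{ww}\|,\|f_{wv}\|\le C$ and $\|f_{wwv}\|\le B:=C2^m$.

*The data.* Let $v(0)=\varepsilon$ on the intervals $[2i-1,2i)$ for $1\le i\le1/(2\varepsilon)$, and $v(0)=0$ elsewhere. Let $w(0)$ jump from $0$ to $1$ at the origin. Let it return to $0$ so far to the right that this jump does not affect the collisions below.

*The evolution.* Use $\tau=t+x$ as time, so that $v$ depends only on $\tau$. A front of speed $\sigma$ moves with $dx/d\tau=\sigma/(1+\sigma)$. All speeds satisfy $|\sigma|\le2\varepsilon$, and on this range the derivative of $\sigma/(1+\sigma)$ lies in $[\frac12,2]$.

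For $0<\tau<1$ the solution is a fan of $2^m$ fronts. At $\tau=1$, the gap corresponding to a state of level $j$ has width between $\frac12\varepsilon\Lambda^{-j}$ and $2\varepsilon\Lambda^{-j}$. The speeds then become $\varepsilon X_m$. Until $\tau=2$, colliding fronts merge, and each gap changes at rate at most $8\varepsilon$.

Put $\tau_j=1+4m\Lambda^{-j}$. Up to time $\tau_{j+1}$, a gap of level $j$ changes by at most $0.32\,\varepsilon\Lambda^{-j}$. So at that time it is still open, and has width at most $\frac52\varepsilon\Lambda^{-j}$.

We show by downward induction that all gaps of level $j$ close by time $\tau_j$. At time $\tau_{j+1}$, the fronts are the dyadic intervals of generation $j$, with speeds $\varepsilon X_j$. Gaps of level less than $j$ stay open until $\tau_j$. Sibling fronts approach each other at rate at least $\varepsilon/m$, so they merge by time $\tau_{j+1}+\frac52m\Lambda^{-j}\le\tau_j$.

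Thus a single front remains at $\tau=2$. By (8), the mergers have contributed at least $\varepsilon p/2$ to $\mathcal A$. This front now reopens into the original fan, and the cycle repeats. There are $1/(2\varepsilon)$ cycles, so $\mathcal A\ge p/4\ge c_0\sqrt{\log B}$.

**Part 3.** Let $\varepsilon=1/M$. Fix a smooth $\varphi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
$$f(w)=\kappa w^2-H\varphi\Big(\frac{w-1+\varepsilon}\varepsilon\Big),\qquad H=c_0\,\varepsilon\mu(\varepsilon).$$
Concavity gives $\mu(r)\ge\mu(\varepsilon)\min(1,r/\varepsilon)$. So $f'$ has modulus $\mu$ on $[0,1]$ if $c_0$ is small and $0<\kappa\ll H$.

Take $v=0$. Let $w(0)$ jump from $0$ to $1-\varepsilon$, make $M$ bumps of height $\varepsilon$, and return to $0$. The first jump opens into a fan with speeds in $(0,2\kappa)$. The small jumps travel left with a common speed $-H/\varepsilon+O(\kappa)$. Place each successive jump so far to the right that it arrives only after the collisions caused by its predecessor.

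An upward small jump absorbs the fan one cell at a time. The $k$-th merger has $h=H/(k+1)-\kappa k\varepsilon^2$. For small $\kappa$, these $M-1$ mergers contribute at least $H\log M$ to $\mathcal A$. The following downward jump cancels the top cell and restores the fan. Hence
$$\mathcal A\ge MH\log M=c_0\,\mu(\varepsilon)\log(1/\varepsilon).\qquad∎$$

## 5. Local estimates for systems

In this section all states and strengths are $O(\rho)$, with $\rho$ small. Put $\theta=1$ in case (I) and $\theta=\rho$ in case (II).

### 5.1. Elementary curves

We recall the Riemann solver of Bianchini and Bressan [7, §§4 and 14]; see also [3, §2] and [6, §3].

On a center manifold, the viscous $k$-profiles solve $w_x=z\tilde r_k$ and $z_x=(\tilde\lambda_k-\sigma)z$. Here $\tilde r_k$ and $\tilde\lambda_k$ are $C^2$ functions of $(w,z,\sigma)$ near $(0,0,\lambda_k(0))$, with
$$\tilde r_k(w,0,\sigma)=r_k(w),\qquad\tilde\lambda_k(w,0,\sigma)=\lambda_k(w).$$

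Let $I(s)$ be the interval between $0$ and $s$. For a curve $\gamma=(w,z,\sigma)$ on $I(s)$ and a base point $w^0$, put $g(\tau)=\int_0^\tau\tilde\lambda_k(\gamma)$ and
$$\mathcal M\gamma=\Big(w^0+\int_0^\tau\tilde r_k(\gamma),\ \ g-\operatorname{conv}g,\ \ (\operatorname{conv}g)'\Big).$$
For $s<0$ the concave envelope is used. We need two known facts.

- $\mathcal M$ has a unique fixed point, the *elementary curve* $\gamma_k(w^0,s)$. It is Lipschitz in $\tau$. Its endpoint $\Phi^k_s(w^0):=w(s)$ is Lipschitz in $(w^0,s)$.
- For small $w^L,w^R$ there are unique small strengths with $w^R=\Phi^n_{s_n}\circ\dots\circ\Phi^1_{s_1}(w^L)$. They are Lipschitz in $(w^L,w^R)$, and the corresponding curves give the vanishing viscosity solution of the Riemann problem.

In case (I), any normalization of $\tilde r_k$ with $r_k(0)=e_k$ may be used. In case (II) we parametrize the center manifold by $z=(w_k)_x$. This amounts to reparametrizing the usual curves by $w_k$.

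The cost of an elementary curve is the scalar cost of its reduced flux $g$ from $0$ to $s$. Along an elementary curve, $\sigma'=0$ where $z\ne0$, and $\partial_\sigma\tilde\lambda_k=0$ where $z=0$. Therefore
$$g''=H_k(\gamma)\ \text{ a.e.},\qquad H_k:=\nabla_w\tilde\lambda_k\cdot\tilde r_k+(\tilde\lambda_k-\sigma)\,\partial_z\tilde\lambda_k. \tag{9}$$
The function $H_k$ is bounded and Lipschitz. It follows that $|\tilde\lambda_k-\sigma|\le C|s|$ and $|z|\le Cs^2$, and hence
$$|g''|\le K_k:=|a_{kk}|+C\rho .$$

If a $C^2$ function $\phi(w,z,\sigma)$ vanishes for $z=0$, then
$$|\phi(\gamma)-\phi(\bar\gamma)|\le C|z-\bar z|+C|z|\big(|w-\bar w|+|\sigma-\bar\sigma|\big). \tag{10}$$
This applies to $\tilde r_k-r_k$ and to $\tilde\lambda_k-\lambda_k$. We use the distance
$$d(\gamma,\bar\gamma)=\|w-\bar w\|_\infty+\|z-\bar z\|_\infty+\|\sigma-\bar\sigma\|_{L^1}.$$

**Lemma 4.** *Let $\gamma=\gamma_k(w^0,s)$. Let $\bar\gamma$, defined on $I(s)$, be either a piece of an elementary $k$-curve or the concatenation of two consecutive ones of the same sign. Let $P,\bar P$ be the costs of the two reduced fluxes on $I(s)$, and put $D=d(\mathcal M\bar\gamma,\bar\gamma)$. Then*
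$$d(\gamma,\bar\gamma)\le2D,\qquad d(\gamma,\mathcal M\bar\gamma)\le C|s|D,$$
$$|P-\bar P|\le|s|\,\|H_k(\gamma)-H_k(\bar\gamma)\|_{L^1}\le C|s|D.$$

*Proof.* By (10) and (E3), $d(\mathcal M\gamma,\mathcal M\bar\gamma)\le C|s|\,d(\gamma,\bar\gamma)$. Since $\gamma=\mathcal M\gamma$, this gives the first two bounds.

The reduced flux of $\bar\gamma$ is $C^{1,1}$, because $\bar z=0$ at a junction, and it satisfies (9). The last bound now follows from Lemma 1(a) and (c). ∎

**Lemma 5.**

(a) *(Change of base point.) Compare $\gamma_k(w^0+b,s)$ with $\gamma_k(w^0,s)$. Then*
$$|\Phi_s^k(w^0+b)-\Phi^k_s(w^0)-b|\le C\theta|s||b|,$$
$$\|\sigma-\bar\sigma\|_{L^1}\le|s|\big(|\nabla\lambda_k(0)\cdot b|+C\rho|b|\big),\qquad|P-\bar P|\le Cs^2|b|.$$

(b) *(Change of strength.) Compare $\gamma_k(w^0,s)$ with $\gamma_k(w^0,\bar s)$. Then*
$$\|\sigma-\bar\sigma\|_{L^1(I(s)\cap I(\bar s))}+|P-\bar P|\le C\rho|s-\bar s|.$$

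(c) *(Merger.) Replace two consecutive $k$-curves of strengths $s',s''$, starting at $w^0$, by $\gamma_k(w^0,s'+s'')$. Define $\Delta\sigma,\Delta P,\ell,c$ as in Lemma 3. For equal signs, let $h$ be the distance from the joined flux to its envelope at the junction. Otherwise put $h=0$. Then the endpoint moves by at most $C\rho(h+\rho c)$, and*
$$\max\{\Delta\sigma,2h\}\le2\Delta P+\tfrac32K_k\,\ell c+C\rho(h+\rho c).$$

*Proof.* (a) Here $\mathcal M\bar\gamma=\bar\gamma+(b,0,0)$, so Lemma 4 gives
$$d\big(\gamma,\bar\gamma+(b,0,0)\big)\le C|s||b|.$$
This proves the endpoint bound in case (I). It also gives $\|H_k(\gamma)-H_k(\bar\gamma)\|_{L^1}\le C|s||b|$, and hence the cost bound.

For $\phi$ as in (10), we obtain $\|\phi(\gamma)-\phi(\bar\gamma)\|_{L^1}\le Cs^2|b|$. In case (II), the choice $\phi=\tilde r_k-e_k$ proves the endpoint bound. For the speed bound, take $\phi=\tilde\lambda_k-\lambda_k$, and use (E3) together with
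$$\lambda_k(w(\tau))-\lambda_k(\bar w(\tau))=\nabla\lambda_k(0)\cdot b+O(\rho|b|).$$

(b) Remove a piece of length $c$ from either end of an elementary curve, and call the remainder $\bar\gamma$. Take its initial state as the base point. Then $\mathcal M\bar\gamma$ and $\bar\gamma$ have the same $w$-component. By (E2) and Lemma 2(i),
$$D\le C\rho c. \tag{11}$$
If $s$ and $\bar s$ have the same sign, (b) follows from Lemmas 4, 1(b) and 2(iii). If they have opposite signs, the common interval is trivial, and $P+\bar P\le C(s^2+\bar s^2)\le C\rho|s-\bar s|$.

(c) Parametrize the second curve from $s'$ to $s'+s''$.

For equal signs, let $\bar\gamma$ be the concatenation. Then $\mathcal M\bar\gamma$ has the same $w$-component as $\bar\gamma$, and $D\le3h$ by (E2). By Lemma 4, the true endpoint, speed and cost differ by $O(\rho h)$ from those of the scalar merger with the joined flux. For that scalar merger, $\Delta\sigma=2h\le2\Delta P$.

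For opposite signs, the two parameter intervals overlap in an interval of length $c$. On it both curves solve $w'=r_k(w)+O(\rho^2)$, and they agree at $\tau=s'$. By Gronwall's inequality they differ by $O(\rho^2c)$ there.

Let $\bar\gamma$ be the surviving part of the longer curve. Its two end states are then within $O(\rho^2c)$ of $w^0$ and of the old endpoint, respectively. By (11), Lemma 4 and (a), the true endpoint, speed and cost differ by $O(\rho^2c)$ from those of the scalar cancellation. Apply Lemma 3 with $N(\ell)=K_k\ell/2$. ∎

### 5.2. Merging two Riemann problems

Let $(w^L,w^M)$, $(w^M,w^R)$ and $(w^L,w^R)$ have strengths $s'$, $s''$ and $s$. Define the incoming $k$-speed on $I(s_k'+s_k'')$ as in the scalar case.

Following [3], $\Delta\sigma_k$ is the $L^1$ distance between the incoming and outgoing $k$-speeds on $I(s_k'+s_k'')\cap I(s_k)$. The quantity $\mathcal A_k$ is the sum of $\Delta\sigma_k$ over all mergers in the Glimm scheme.

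Define $\Delta P_k,\ell_k,c_k$ as before, and put
$$T_{kj}=T_{jk}=|s_j's_k''|\ \ (j>k),\qquad T=\sum_{j>k}T_{kj},\qquad c=\sum_kc_k,\qquad E=\sum_k|s_k-s_k'-s_k''|.$$

**Proposition 6.** *There are numbers $h_k\ge0$, with sum $h$, such that*
$$E\le C(\theta T+\rho h+\rho^2c), \tag{12}$$
$$\max\{\Delta\sigma_k,2h_k\}\le2\Delta P_k+\tfrac32K_k\ell_kc_k+\sum_{j\ne k}|a_{kj}|T_{kj}+C\rho(T+h+\rho c). \tag{13}$$

*Proof.* We transform the incoming chain of curves into the outgoing chain in three steps, keeping $w^L$ fixed.

*Step 1: reorder the chain as $s_1',s_1'',\dots,s_n',s_n''$.* This takes one swap of adjacent curves for each pair $(s_j',s_k'')$ with $j>k$.

In such a swap, the base point of the $k$-curve moves by $-s_j'e_j+O(\rho|s_j'|)$. The base point of the $j$-curve moves by $s_k''e_k+O(\rho|s_k''|)$. By Lemma 5(a), applied to both curves, the endpoint of the pair moves by $O(\theta T_{kj})$. So do all later base points.

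By Lemma 5(a) again, the whole step changes the $k$-speeds by at most $\sum_{j\ne k}|a_{kj}|T_{kj}+C\rho T$ in $L^1$. It changes the costs by $O(\rho T)$ and the final state by $O(\theta T)$.

*Step 2: merge each pair $(s_k',s_k'')$.* Apply Lemma 5(c) to each pair, and let $h_k$ be the corresponding height. To reconnect the chain, move the base points by $O(\rho h+\rho^2c)$. By Lemma 5(a), the resulting changes of speeds and costs are at most of that order.

*Step 3: correct the strengths.* The chain with strengths $s_k'+s_k''$ ends at $w^R+O(\theta T+\rho h+\rho^2c)$. Since strengths depend Lipschitz continuously on the right state, (12) follows.

Passing to the strengths $s_k$ moves the base points by $O(E)$. By Lemma 5(a) and (b), it changes speeds and costs by $O(\rho E)$. Adding the three steps gives (13). ∎

## 6. Proof of Theorem C and Corollary D

We may assume that the discrete datum has finitely many jumps. Indeed, any finite set of grid points depends on finitely many initial cells. Extending the datum by constants outside those cells increases none of $\omega,\omega_k,V_k,Q_{kj}$.

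A step of the Glimm scheme consists of two kinds of operations. First, each Riemann problem is *split* at the sampled state. Then adjacent parts are *merged*.

The sampled state is a point of an elementary curve at which $z=0$. The two pieces are therefore elementary curves with unchanged speeds. So a split preserves total strengths and transversal potentials. By Lemma 1(b), it also preserves the total cost $\mathcal P_k$ of the $k$-waves.

Put $\rho=M(\omega+Q)$ in case (I), with a constant $M$ fixed below. Put $\rho=2\omega$ in case (II). We prove the following by induction on the operations:

$(*)$ All grid states satisfy $\max_k|w_k|\le\rho$, and the total strength is at most $2V$.

Assume $(*)$ holds before each operation so far. A bar denotes summation over all mergers so far, and $V_k^+$ denotes the current total strength of the $k$-waves.

### Step 1: strengths

The usual bookkeeping for total strengths and transversal potentials gives
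$$V_k^++2\bar c_k\le V_k+\bar E,\qquad\bar T_{kj}\le Q_{kj}+2V\bar E. \tag{14}$$
By Lemma 2(ii), $0\le\mathcal P_k\le C\rho V_k^+$. Sum (13) and absorb the term $C\rho\bar h$ to get
$$\bar h\le C(\rho V+\rho\bar E+\bar T).$$
Insert this and (14) in (12). Since $\rho\le\theta$, we obtain
$$\bar E\le C(\theta Q+\rho^2V)+C(\theta V+\rho^2)\bar E.$$
In both cases $\theta V\le2\eta$, and $\rho\to0$ as $\eta\to0$. So, for small $\eta$,
$$\bar E\le C(\theta Q+\rho^2V), \tag{15}$$
with $C$ independent of $M$. Since $Q\le V^2$, this gives $\bar E\le C\eta V$. Hence the total strength is at most $(1+C\eta)V\le2V$.

### Step 2: states

We show that at every grid state, $w_k$ lies within $\beta$ of the interval $[\inf w_k(0),\sup w_k(0)]$, where
$$\beta=C_1(Q+\rho V)\ \text{ in case (I)},\qquad\beta=C_1\rho^2V\ \text{ in case (II)}.$$
The constant $C_1$ is independent of $M$.

*Case (I).* Let $S_k(y)$ be the signed sum of the $k$-strengths to the left of the state $y$. Since $\tilde r_j=e_j+O(\rho)$,
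$$w_k(y)=w_k(-\infty)+S_k(y)+O(\rho V).$$
A split inserts a value of $S_k$ between two old values. A merger changes the remaining values by at most $E$. The claim follows from (15).

Now fix $M=2\max(1,C_1)$. For small $V$ we then have $\omega+\beta\le\rho$.

*Case (II).* For $j\ne k$ we have $|\tilde r_j-e_j|\le C|z|\le C_2\rho^2$. So along a $j$-curve, $w_k$ changes at rate at most $C_2\rho^2$.

For a state $y$, let $A(y)$ be the total strength of the waves of families $j>k$ to its left and of families $j<k$ to its right. Put
$$Z(y)=w_k(y)+C_2\rho^2A(y).$$
Within a Riemann fan, $Z$ has the following behavior.

- It does not increase from $w^L$ to the beginning of the $k$-curve.
- It does not increase from $w^R$ back to the end of the $k$-curve.
- It is monotone along the $k$-curve, where $A$ is constant.

So a split does not increase $\max Z$. A merger increases it by at most $C_2\rho^2E$. Consequently
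$$w_k\le\sup w_k(0)+C_2\rho^2(V+\bar E).$$
The same argument applies to $-w_k$, which proves the claim. Here $\beta\le C\eta\omega$, so again $\omega+\beta\le\rho$.

This closes the induction $(*)$. It proves that the scheme is globally defined and satisfies the stated bounds on strengths and states.

### Step 3: speeds

Put $S=\omega V+Q$. In both cases $\rho\le C\eta$ and $\rho V\le C\min(\eta,S)$. Steps 1 and 2 therefore give
$$\bar T+\bar h+\rho\bar c\le CS,\qquad V\bar E+\rho\bar E+(\beta+\rho^2)V\le C\eta S. \tag{16}$$

Let $L_k$ be the largest strength of a $k$-wave so far. Every Riemann problem satisfies $s_k=w_k^R-w_k^L+O(\rho^2)$. Hence
$$L_k\le\omega_k+2\beta+C\rho^2,\qquad L_k\le C\rho.$$
Lemma 2(ii) gives $2\mathcal P_k\le\frac12K_kL_kV_k^+$. Sum (13), and use (14) and (16):
$$\begin{aligned}\sum\Delta\sigma_k&\le\tfrac34K_kL_k\,(V_k^++2\bar c_k)+\sum_{j\ne k}|a_{kj}|\,\bar T_{kj}+C\eta S\\&\le\tfrac34|a_{kk}|\,\omega_kV_k+\sum_{j\ne k}|a_{kj}|\,Q_{kj}+C\eta S.\end{aligned}$$
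The number of operations was arbitrary, so (5) follows.

### Step 4: optimality of 3/4

Take $n=1$ and $F(u)=(u+u^2)/2$. Let the datum equal $\omega$ on the far left, make $R$ dips of depth $\delta\omega$ with $\delta<1/4$, and then jump to $0$. Use the constant sampling value $\frac12+\frac34\omega$.

The small jumps advance one cell per step, while the shock stays in place. As in §4, Part 1,
$$\mathcal A_1=\tfrac32\delta(1-\delta)R\,\omega^2,\qquad\omega_1V_1=(1+2R\delta)\,\omega^2.$$
Let $\omega\to0$, then $R\to\infty$, then $\delta\to0$. This shows that $3/4$ cannot be lowered. ∎

*Proof of Corollary D.* The discretized data satisfy $\omega\le C\|\bar u-u_*\|_\infty$ and $V\le C\,\mathrm{TV}(\bar u)$. Theorem C, case (II), gives $L^\infty$ and BV bounds that are uniform in time, in the mesh size and in the sampling sequence.

Glimm's compactness and random-sampling argument [8] needs only these bounds and the fact that the approximations are exact solutions between sampling times. It yields a sequence converging to a weak solution. The Riemann solutions used are vanishing viscosity limits, so they satisfy every convex entropy inequality. The same sampling argument passes these inequalities to the limit. ∎

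## References

1. S. Bianchini, S. Modena, *On a quadratic functional for scalar conservation laws*, J. Hyperbolic Differ. Equ. 11 (2014), 355–435.
2. S. Bianchini, S. Modena, *Quadratic interaction functional for systems of conservation laws: a case study*, Bull. Inst. Math. Acad. Sin. (N.S.) 9 (2014), 487–546; arXiv:1311.2722.
3. S. Bianchini, S. Modena, *Quadratic interaction functional for general systems of conservation laws*, Comm. Math. Phys. 338 (2015), 1075–1152; arXiv:1412.6408.
4. S. Modena, *A "forward-in-time" quadratic potential for systems of conservation laws*, arXiv:1701.02121.
5. E. Baitenov, S. Modena, *A local-in-time quadratic functional for scalar conservation laws*, arXiv:2611.30663.
6. E. Baitenov, S. Modena, *The cost functional for hyperbolic systems of conservation laws*, arXiv:2611.30664.
7. S. Bianchini, A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005), 223–342.
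8. J. Glimm, *Solutions in the large for nonlinear hyperbolic systems of equations*, Comm. Pure Appl. Math. 18 (1965), 697–715.
9. J. Glimm, P. D. Lax, *Decay of solutions of systems of nonlinear hyperbolic conservation laws*, Mem. Amer. Math. Soc. 101 (1970).
10. S. Bianchini, R. M. Colombo, F. Monti, *2×2 systems of conservation laws with $L^\infty$ data*, J. Differential Equations 249 (2010), 3466–3488.
11. B. Haspot, S. Junca, *Fractional BV solutions for 2×2 systems of conservation laws with a linearly degenerate field*, arXiv:2004.02471.
12. O. Glass, *2×2 hyperbolic systems of conservation laws in classes of functions of bounded p-variation*, arXiv:2405.02123.
13. M. G. Crandall, L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980), 385–390.
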